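\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\hG{\mathfrak{h}^1}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\dd{\,\mathrm{d}}
\newcommand\e{\mathrm{e}}
\newcommand\osc{\operatorname{osc}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Multipliers on Gaussian Hardy spaces]{Spectral multipliers on spaces of Hardy type\\ for the Ornstein--Uhlenbeck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
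Let $\ga$ be the Gauss measure on $\R^n$ and $\cL$ the Ornstein--Uhlenbeck operator. Carbonaro, Mauceri and Meda proved that the shifted imaginary powers of $\cL$ map the Hardy space $H^1(\ga)$, but not the Goldberg type space $\hG(\ga)$, to $L^1(\ga)$. We determine all the spectral multipliers for both spaces, in every dimension and with no assumption on the symbol or the kernel. The operator $m(\cL)$ is bounded from $\hG(\ga)$ to $L^1(\ga)$ if and only if it is bounded on $L^1(\ga)$, that is, if and only if $m$ is the moment sequence of a measure on $[-1,1]$. It is bounded from $H^1(\ga)$ to $L^1(\ga)$ if and only if the integral means of $\sum_{j\ge1}m(j)\,(2\zeta/(1+\zeta^2))^j$ on the circles $|\zeta|=\rho<1$ are $O(1/(1-\rho))$. We also characterise the multipliers of $H^1(\ga)$ into itself. As applications we find the exact order of the $H^1$--$L^1$ norm of the imaginary powers, and the half-planes on which bounded holomorphy is sufficient for $H^1$--$L^1$ boundedness.
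\end{abstract}

\maketitle

\section{Introduction}

Let $\dd\ga(x)=\pi^{-n/2}\e^{-|x|^2}\dd x$ be the Gauss measure on $\R^n$. The Ornstein--Uhlenbeck operator $\cL=-\frac12\Delta+x\cdot\nabla$ has the spectral resolution $\sum_{j\ge0}j\,\cP_j$ on $L^2(\ga)$, and each complex sequence $m$ defines the operator
$$
m(\cL)=\sum_{j\ge0}m(j)\,\cP_j .
$$
These operators have been studied on $L^p(\ga)$ in \cite{GMMST,HMM,MMS1}, and weak type $(1,1)$ estimates are proved in \cite{GMST,CCS}.

Mauceri and Meda \cite{MM} introduced an atomic Hardy space $H^1(\ga)$ and proved that the imaginary powers of $\cL$ map it to $L^1(\ga)$. Carbonaro, Mauceri and Meda \cite{CMM} compared it with a larger space $\hG(\ga)$, modelled on that of Goldberg \cite{G}, in which the atoms of maximal size need no cancellation. Their main theorem says that $(\beta+\cL)^{iu}$ is unbounded from $\hG(\ga)$ to $L^1(\ga)$ for $\beta>0$ and real $u\neq0$. It is obtained from a lower bound for the kernel, together with a criterion that applies to kernels satisfying a H\"ormander condition.

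Later work has dealt with Riesz transforms on $H^1(\ga)$ \cite{MMS2}, with maximal functions \cite{MMS3}, and with other Gaussian Hardy spaces \cite{Po,B}. Kemppainen \cite{K} gave a square function estimate for the $L^1(\ga)$ norm of $m(\cL)f$ for a class of smooth multipliers. To our knowledge, no necessary and sufficient condition on $m$ was available for either $H^1(\ga)$ or $\hG(\ga)$. In this paper we give such conditions. They do not depend on $n$.

In Section~\ref{s:Goldberg} we prove that $m(\cL)$ is bounded from $\hG(\ga)$ to $L^1(\ga)$ if and only if
\begin{equation}\label{f:moment}
m(j)=\int_{[-1,1]}r^j\dd\mu(r)\qquad\forall j\ge0
\end{equation}
for a complex measure $\mu$. The norm is then $\|\mu\|$, which is also the norm on $L^1(\ga)$. Thus every multiplier from $\hG(\ga)$ to $L^1(\ga)$ is already bounded on $L^1(\ga)$. The theorem of \cite{CMM} follows at once, because \eqref{f:moment} forces $m(2j)$ to converge.

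The link between \eqref{f:moment} and $L^1(\ga)$ is not new. Sarmanov and Bratoeva \cite{SB} showed that nonnegative bilinear Hermite expansions correspond to moment sequences of positive measures on $[-1,1]$. Hebisch, Mauceri and Meda \cite{HMM} characterised the functions $M$ for which $M(t\cL)$ is bounded on $L^1(\ga)$ uniformly in $t>0$. What we add is that $\hG(\ga)$ has no further multipliers.

Section~\ref{s:main} contains our main result, Theorem~\ref{t:main}. It states that $m(\cL)$ is bounded from $H^1(\ga)$ to $L^1(\ga)$ if and only if there is a constant $A$ such that
\begin{equation}\label{f:Markovcond}
\Bigl|\sum_{j=0}^N j\,m(j)\,p_j\Bigr|\le A\,N^2\max_{-1\le r\le1}\Bigl|\sum_{j=0}^Np_jr^j\Bigr|
\end{equation}
for all $N\ge1$ and all complex $p_0,\dots,p_N$. Equivalently, the function
\begin{equation}\label{f:G}
G_m(\zeta)=\sum_{j\ge1}m(j)\Bigl(\frac{2\zeta}{1+\zeta^2}\Bigr)^j
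\end{equation}
continues holomorphically from a neighbourhood of $0$ to the unit disc, and
\begin{equation}\label{f:means}
\sup_{0<\rho<1}\,(1-\rho)\int_0^{2\pi}|G_m(\rho\e^{it})|\dd t<\infty .
\end{equation}
Note that \eqref{f:moment} implies \eqref{f:Markovcond} by Markov's inequality. To prove that \eqref{f:Markovcond} is sufficient we write Mehler's formula as a rotation, as in Pisier's proof of Meyer's inequalities \cite{Pi}, and approximate by polynomials in the cosine of the angle. To prove that it is necessary we test $m(\cL)$ on polynomials of degree $N$ and on atoms within distance $4N$ of the origin.

In Section~\ref{s:HH} we show that $m(\cL)$ is bounded on $H^1(\ga)$ if and only if the shifted sequence $j\mapsto m(j+2)$ has the form \eqref{f:moment}.

Section~\ref{s:appl} gives three applications of the main theorem. First,
$$
\|(\beta+\cL)^{iu}\|_{H^1\to L^1}\asymp(1+|u|)^{-1/2}\,\e^{\pi|u|/2}\qquad\forall u\in\R .
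$$
Second, all bounded holomorphic functions on the half-plane $\Re z>b$ give multipliers from $H^1(\ga)$ to $L^1(\ga)$ precisely when $b<2$. No regularity at the boundary is needed. Third, some multipliers of Laplace transform type are unbounded from $H^1(\ga)$ to $L^1(\ga)$, although all of them are of weak type $(1,1)$ \cite{GMST}.

The letters $C$ and $c$ stand for positive constants that may change from line to line. Unless otherwise indicated they depend only on $n$. We write $X\asymp Y$ if $cX\le Y\le CX$.

\section{Notation and background information}

Lebesgue spaces and the norms $\|\cdot\|_s$ refer to $\ga$. We write $\ga_1$ for the Gauss measure on $\R$, and $\|T\|_{X\to Y}$ for operator norms. A ball $B$ with centre $c_B$ and radius $r_B$ is \emph{admissible} if $r_B\le\min(1,1/|c_B|)$. In that case the density of $\ga$ is comparable to a constant on the concentric ball $2B$, uniformly in $B$.

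\begin{definition}
An \emph{atom} is either the constant $1$, or a function $a$ supported in an admissible ball $B$ with $\|a\|_2\le\ga(B)^{-1/2}$ and $\int a\dd\ga=0$. A \emph{global atom} is a function $a$ supported in a ball $B$ with $r_B=\min(1,1/|c_B|)$ and $\|a\|_2\le\ga(B)^{-1/2}$.

The space $H^1=H^1(\ga)$ consists of the sums $\sum c_ka_k$ of atoms with $\sum|c_k|<\infty$, normed by the infimum of $\sum|c_k|$. The space $\hG=\hG(\ga)$ is defined in the same way, with global atoms also allowed.
\end{definition}

Thus $\|f\|_1\le\|f\|_{\hG}\le\|f\|_{H^1}$. Set $\osc(g,B)=\inf_{\kappa\in\mathbb C}|B|^{-1}\int_B|g-\kappa|\dd x$. Up to equivalence, the norm of $BMO=BMO(\ga)$ is
$$
\|g\|_{BMO}=\|g\|_1+\sup\{\osc(g,B):B\text{ admissible}\}.
$$
We use two known facts. The dual of $H^1$ is $BMO$, with the pairing $\int fg\dd\ga$ on finite combinations of atoms \cite[Thm~5.2]{MM}. For $1<s<\infty$ there are continuous inclusions $L^s\subset H^1$ and $BMO\subset L^s$ \cite[Section~4]{MMS3}.

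A function orthogonal to all atoms is zero, so atoms span a dense subspace of $L^2$. Hence the pairing is $\int fg\dd\ga$ for every $f$ in $L^2$. Moreover
\begin{equation}\label{f:dual}
\Bigl|\int fg\dd\ga\Bigr|\le\|f\|_{H^1}\,\sup_{a\text{ atom}}\Bigl|\int ag\dd\ga\Bigr|\qquad\forall f,g\in L^2,
\end{equation}
since $g$ is in $BMO$ when the supremum is finite.

For an arbitrary sequence $m$, the operator $m(\cL)$ is defined on polynomials, which are dense in $H^1$, $\hG$ and $L^1$. If $X$ and $Y$ are among these spaces, $\cM(X,Y)$ is the set of all $m$ for which $m(\cL)$ extends to a bounded operator from $X$ to $Y$. Each of these sets is contained in $\cM(H^1,L^1)$.

\begin{lemma}\label{l:bounded}
If $m\in\cM(H^1,L^1)$, then $\sup_j|m(j)|\le C\,\|m(\cL)\|_{H^1\to L^1}$.
\end{lemma}

\begin{proof}
Let $h_j$ be the $L^2$-normalised Hermite polynomial of degree $j$ in the variable $x_1$. For $0<s<2$ one has $\|h_j\|_s\sim c(s)\,j^{-1/4}$ as $j\to\infty$ \cite[Thm~2.1]{LC}. Hence $\|h_j\|_{H^1}\le C\|h_j\|_{3/2}\le C\|h_j\|_1$. Since $m(\cL)h_j=m(j)h_j$, the lemma follows.
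\end{proof}

Therefore all the extensions above agree on $L^2$ with the spectrally defined operator, and $\int g\,m(\cL)f\dd\ga=\int f\,m(\cL)g\dd\ga$ for $f,g$ in $L^2$. On functions of $x_1$ alone, $m(\cL)$ acts as the corresponding one-dimensional operator. Mehler's formula reads
\begin{equation}\label{f:Mehler}
r^{\cL}f(x):=\sum_{j\ge0}r^j\,\cP_jf(x)=\int f\bigl(rx+\sqrt{1-r^2}\,z\bigr)\dd\ga(z),\qquad-1\le r\le1 .
\end{equation}
It shows that $r^{\cL}$ is a contraction on $L^1$.

Let $\Pi_N$ be the space of complex polynomials $p(r)=\sum_{j\le N}p_jr^j$ in one variable. We write $\|p\|_{[R]}=\max_{[-R,R]}|p|$ and $\|p\|=\|p\|_{[1]}$. We recall some classical inequalities \cite[Chapters~4 and~7]{DL}. For $p$ in $\Pi_N$, $R\ge1$ and $|r|\le R$, those of Markov, Bernstein and Chebyshev give
\begin{equation}\label{f:MB}
\begin{gathered}
\|p'\|_{[R]}\le N^2R^{-1}\|p\|_{[R]},\qquad
\sqrt{R^2-r^2}\,|p'(r)|\le N\|p\|_{[R]},\\
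\|p\|_{[R]}\le\e^{N\sqrt{R^2-1}}\,\|p\| .
\end{gathered}
\end{equation}
By iteration,
\begin{equation}\label{f:higher}
|p^{(k)}(r)|\le C_k\min\bigl(N^2,N/\sqrt{1-r^2}\bigr)^k\,\|p\|\qquad\forall r\in(-1,1).
\end{equation}
For $F$ in $C^k[-1,1]$, $k\geq1$, set $D_k(F)=\max_\theta|\partial_\theta^k[F(\cos\theta)]|$. Jackson's theorem says that
\begin{equation}\label{f:Jackson}
\min_{p\in\Pi_N}\|F-p\|\le C_k\,(N+1)^{-k}D_k(F)\qquad\forall N\ge0 .
\end{equation}

\section{Multipliers on the space of Goldberg type}\label{s:Goldberg}

For $y\ge1$ let $B_y$ be the ball with centre $(y,0,\dots,0)$ and radius $1/y$, and let $a_y$ be the global atom $\mathbf 1_{B_y}/\ga(B_y)$. Given a polynomial $p$, set
$$
p^m(r)=\sum_jm(j)\,p_jr^j,\qquad f_y(x)=p(x_1/y),\qquad\tilde f_y(x)=p(\tilde x_1/y),
$$
where $\tilde x_1$ is the point of $[-y-1,y+1]$ nearest to $x_1$.

\begin{lemma}\label{l:scaling}
Fix a bounded sequence $m$ and $p$ in $\Pi_N$. The following hold:
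\begin{enumerate}
\item[(i)] $m(\cL)f_y(x)=p^m(x_1/y)+y^{-2}E_y(x_1/y)$, where $E_y\in\Pi_N$ has coefficients bounded uniformly in $y\ge1$;
\item[(ii)] $\int a_y\,|m(\cL)(f_y-\tilde f_y)|\dd\ga=O(y^{n/2}\e^{-y})$ as $y\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expansion in Hermite polynomials shows that $m(\cL)x_1^j-m(j)x_1^j$ has degree at most $j-2$. This gives (i).

The integral in (ii) is at most $\sup|m|\,\|a_y\|_2\|f_y-\tilde f_y\|_2$. Here $\|a_y\|_2\le Cy^{n/2}\e^{y^2/2}$. The function $f_y-\tilde f_y$ is supported where $|x_1|\ge y+1$ and is $O(|x_1/y|^N)$, so its norm is $O(\e^{-(y+1)^2/2})$.
\end{proof}

\begin{theorem}\label{t:Goldberg}
For a sequence $m$ the following are equivalent:
\begin{enumerate}
\item[(i)] $m\in\cM(\hG,L^1)$;
\item[(ii)] $m\in\cM(L^1,L^1)$;
\item[(iii)] $m$ has the form \eqref{f:moment} for a complex measure $\mu$ on $[-1,1]$;
\item[(iv)] $m$ is bounded and $\liminf_{y\to\infty}\|m(\cL)a_y\|_1<\infty$.
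\end{enumerate}
If they hold, then
$$
\|m(\cL)\|_{\hG\to L^1}=\|m(\cL)\|_{L^1\to L^1}=\lim_{y\to\infty}\|m(\cL)a_y\|_1=\|\mu\| .
$$
\end{theorem}

\begin{proof}
If (iii) holds, then $m(\cL)=\int r^{\cL}\dd\mu(r)$ has norm at most $\|\mu\|$ on $L^1$. Clearly (ii) implies (i), and (i) implies (iv) by Lemma~\ref{l:bounded}.

Assume (iv), and call the lower limit $\ell$. By Lemma~\ref{l:scaling}, for every polynomial~$p$,
$$
\sum_jm(j)\,p_j=\lim_{y\to\infty}\int a_y\,m(\cL)\tilde f_y\dd\ga=\lim_{y\to\infty}\int\tilde f_y\,m(\cL)a_y\dd\ga .
$$
Since $\|\tilde f_y\|_\infty\to\|p\|$, we get $|\sum m(j)p_j|\le\ell\,\|p\|$. The theorems of Weierstrass and Riesz give (iii) with $\|\mu\|\le\ell$. Finally,
$$
\|\mu\|\le\ell\le\limsup_{y\to\infty}\|m(\cL)a_y\|_1\le\|m(\cL)\|_{\hG\to L^1}\le\|m(\cL)\|_{L^1\to L^1}\le\|\mu\|.\qedhere
$$
\end{proof}

\begin{corollary}\label{c:BV}
If $m\in\cM(\hG,L^1)$, then $\sum_j|m(j+2)-m(j)|\le2\,\|m(\cL)\|_{\hG\to L^1}$.
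\end{corollary}

\begin{proof}
Use \eqref{f:moment} and the inequality $\sum_j|r|^j(1-r^2)\le2$ on $[-1,1]$.
\end{proof}

For real $u\ne0$ the series diverges when $m(j)=(\beta+j)^{iu}$, which gives the theorem of \cite{CMM}. It diverges even when $m(j)=(1+j)^{iu}/\log(2+j)$.

\section{Multipliers from $H^1(\ga)$ to $L^1(\ga)$}\label{s:main}

Define a linear functional on polynomials by $\la_m(p)=\sum_jj\,m(j)\,p_j$. Let $A(m)\in[0,\infty]$ be the best constant in \eqref{f:Markovcond}, so that
$$
|\la_m(p)|\le A(m)\,N^2\|p\|\qquad\forall N\ge1\quad\forall p\in\Pi_N .
$$
Regard \eqref{f:G} as a formal power series in $\zeta$. Let $A^*(m)$ be the supremum in \eqref{f:means} if this series converges in the unit disc, and $\infty$ otherwise.

\subsection{Two lemmas on the condition}

\begin{lemma}\label{l:ext}
Suppose that $A(m)<\infty$. Then $\la_m$ extends continuously to $C^3[-1,1]$, and
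\begin{equation}\label{f:ext}
|\la_m(F)|\le C\,A(m)\sqrt{D_1(F)\,D_3(F)}\qquad\forall F\in C^3[-1,1].
\end{equation}
Furthermore $|m(j)|\le C\,A(m)$ for all $j\ge1$.
\end{lemma}

\begin{proof}
By density it suffices to prove \eqref{f:ext} when $F$ is a polynomial. Let $q_l$ be a best uniform approximation to $F$ from $\Pi_{2^l}$ if $l\ge0$, and from $\Pi_0$ if $l=-1$. Then $\la_m(q_{-1})=0$, and $q_l=F$ for large $l$. By \eqref{f:Jackson},
$$
|\la_m(F)|\le A(m)\sum_{l\ge0}4^l\,\|q_l-q_{l-1}\|\le C\,A(m)\sum_{l\ge0}\min\bigl(2^lD_1(F),\,2^{-l}D_3(F)\bigr).
$$
This gives \eqref{f:ext}.

The function $\cos^j\theta$ is the characteristic function of a sum of $j$ independent random signs. Hence $D_k(r^j)\le C_k\,j^{k/2}$, and $j\,|m(j)|=|\la_m(r^j)|\le C\,A(m)\,j$.
\end{proof}

\begin{lemma}\label{l:AA}
For every sequence $m$ we have $A(m)\asymp A^*(m)$.
\end{lemma}

\begin{proof}
The Chebyshev polynomials $T_k$ satisfy
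$$
2\sum_{k\ge1}T_k(r)\,\frac{\zeta^k}{k}=-\log(1-2r\zeta+\zeta^2)=-\log(1+\zeta^2)+\sum_{j\ge1}\frac{r^j}{j}\Bigl(\frac{2\zeta}{1+\zeta^2}\Bigr)^j .
$$
Applying $\la_m$ to the coefficient of each power of $\zeta$, we obtain
\begin{equation}\label{f:Cheb}
G_m(\zeta)=2\sum_{k\ge1}\la_m(T_k)\,\zeta^k/k .
\end{equation}

Suppose that $A^*(m)<\infty$. Let $p\in\Pi_N$, and put $P(\theta)=p(\cos\theta)$. Expanding $p$ in Chebyshev polynomials and using \eqref{f:Cheb}, we find
$$
\int_0^{2\pi}G_m\bigl(\e^{i(\theta+i/N)}\bigr)\,P'(\theta+i/N)\dd\theta=-2\pi i\,\la_m(p).
$$
Since $P$ is a trigonometric polynomial of degree at most $N$, Bernstein's inequality gives $|P'(\theta+i/N)|\le\e N\|p\|$. Hence $A(m)\le CA^*(m)$.

Conversely, suppose that $A(m)<\infty$. Then $|\la_m(T_k)|\le A(m)k^2$, so \eqref{f:Cheb} converges in the unit disc. If $\varphi$ is measurable and $|\varphi|\le1$, then
$$
\int_0^{2\pi}G_m'(\rho\e^{it})\,\varphi(t)\dd t=\la_m(F),\qquad F=2\sum_{k\ge1}T_k\int_0^{2\pi}(\rho\e^{it})^{k-1}\varphi(t)\dd t .
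$$
For $l=1,3$,
$$
D_l(F)\le2\int_0^{2\pi}\Bigl|\sum_{k\ge1}k^l\rho^{k-1}\e^{ikt}\Bigr|\dd t\le C\int_0^{2\pi}\frac{\dd t}{|1-\rho\e^{it}|^{l+1}}\le\frac{C}{(1-\rho)^l}.
$$
By \eqref{f:ext}, $\int_0^{2\pi}|G_m'(\rho\e^{it})|\dd t\le CA(m)(1-\rho)^{-2}$. As $G_m(0)=0$, integration in $\rho$ yields $A^*(m)\le CA(m)$.
\end{proof}

\subsection{Sufficiency}

\begin{proposition}\label{p:suff}
If $A(m)<\infty$, then $\|m(\cL)\|_{H^1\to L^1}\le C\,(|m(0)|+A(m))$.
\end{proposition}

\begin{proof}
Normalise so that $|m(0)|+A(m)=1$. Then $\sup|m|\le C$ by Lemma~\ref{l:ext}. It suffices to show that $\|m(\cL)a\|_1\le C$ for every atom $a$. Indeed, \eqref{f:dual} applied to $m(\cL)g$ then gives $|\int g\,m(\cL)f\dd\ga|\le C\|f\|_{H^1}\|g\|_\infty$ for $f$ in $L^2$ and $g$ in $L^\infty$.

The case $a=1$ is trivial. Let $a$ be associated to an admissible ball $B$ of radius $\delta$, and put $B^*=2B\cup(-2B)$. By Schwarz's inequality, $\int_{B^*}|m(\cL)a|\dd\ga\le C$. It remains to prove that
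\begin{equation}\label{f:goal}
\Bigl|\int g\,m(\cL)a\dd\ga\Bigr|\le C
\end{equation}
whenever $|g|\le1$ and $g=0$ on $B^*$.

Set
$$
\Theta(r)=\int a\,r^{\cL}g\dd\ga=\sum_{j\ge1}\kappa_jr^j,\qquad F(r)=\int_0^r\Theta(s)\,\frac{\dd s}{s},
$$
where the numbers $\kappa_j=\int(\cP_ja)(\cP_jg)\dd\ga$ are summable. For $|r|<1$,
\begin{equation}\label{f:kernel}
r^{\cL}g(x)=\bigl(\pi(1-r^2)\bigr)^{-n/2}\int g(v)\exp\Bigl(-\frac{|v-rx|^2}{1-r^2}\Bigr)\dd v .
\end{equation}
If $x\in B$, $g(v)\neq0$ and $r$ is close to $\pm1$, then $|v-rx|\ge\delta/2$. Thus $\Theta$ vanishes to infinite order at $\pm1$, and $F\in C^\infty[-1,1]$. For $\rho<1$ the Taylor series of $F(\rho\,\cdot)$ converges in $C^3[-1,1]$, and $F(\rho\,\cdot)\to F$ in $C^3[-1,1]$ as $\rho\to1$. Therefore
$$
\int g\,m(\cL)a\dd\ga=\lim_{\rho\to1}\sum_{j\ge1}m(j)\,\kappa_j\,\rho^j=\la_m(F).
$$
By \eqref{f:ext}, inequality \eqref{f:goal} will follow from
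\begin{equation}\label{f:D13}
D_1(F)\le C\delta,\qquad D_3(F)\le C\delta^{-1}.
\end{equation}

Let $r=\cos\theta$ with $0<\theta<\pi$. Differentiating \eqref{f:kernel} in $x$ we get
$$
\nabla r^{\cL}g(x)=\cot\theta\;W(\theta,x),\qquad W(\theta,x)=\int2z\,g(x\cos\theta+z\sin\theta)\dd\ga(z).
$$
Since $a$ has integral zero, we may subtract $r^{\cL}g(c_B)$ from $r^{\cL}g$ in the definition of $\Theta$. Hence
$$
\partial_\theta[F(\cos\theta)]=-\int_Ba(x)\int_0^1(x-c_B)\cdot W\bigl(\theta,c_B+t(x-c_B)\bigr)\dd t\dd\ga(x).
$$
Now $\|a\|_1\le1$ and $|x-c_B|\le\delta$. So \eqref{f:D13} is a consequence of the estimate
\begin{equation}\label{f:W}
|\partial_\theta^kW(\theta,x)|\le C\delta^{-k}\qquad\forall x\in B,\quad k=0,1,2 .
\end{equation}

To prove \eqref{f:W}, take $v=x\cos\theta+z\sin\theta$ as the variable of integration in $W$. For fixed $v$ we have $\partial_\theta z=x-z\cot\theta$. Also $\partial_\theta\sin^{-n}\theta=-n\cot\theta\,\sin^{-n}\theta$ and $\partial_\theta\cot\theta=-1-\cot^2\theta$. By induction,
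$$
\partial_\theta^kW(\theta,x)=\int Q_k(z,x,\cot\theta)\,g(x\cos\theta+z\sin\theta)\dd\ga(z),
$$
where $Q_k$ is a vector of polynomials, of degree at most $2k+1$ in $z$ and at most $k$ in $(x,\cot\theta)$. Admissibility gives $|x|\le2/\delta$ on $B$. Hence
$$
|\partial_\theta^kW(\theta,x)|\le C\Bigl(\frac1\delta+\frac1{\sin\theta}\Bigr)^k\int(1+|z|)^{2k+1}\,|g(x\cos\theta+z\sin\theta)|\dd\ga(z).
$$
This proves \eqref{f:W} when $\sin\theta\ge\delta/2$.

If $\sin\theta<\delta/2$, then $x\cos\theta$ lies within distance $|x|\sin^2\theta\le\delta/2$ of $x$ or of $-x$. Since $g=0$ on $B^*$, the last integrand vanishes unless $|z|\sin\theta\ge\delta/2$. Inserting the factor $(2|z|\sin\theta/\delta)^k$, we see that the integral is at most $C(\sin\theta/\delta)^k$. Again \eqref{f:W} follows.
\end{proof}

\subsection{Necessity}

\begin{lemma}\label{l:V}
Let $N\ge1$ and $y=4N$, and define
$$
Vp(r)=\int_{\R}p\bigl(r+\sqrt{1-r^2}\,z/y\bigr)\dd\ga_1(z).
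$$
Then $V$ maps $\Pi_N$ bijectively onto itself, and $\|p\|\le2\|Vp\|$ for all $p$ in $\Pi_N$.
\end{lemma}

\begin{proof}
Odd powers of $z$ have integral zero, so $V\Pi_N\subset\Pi_N$. Let $p\in\Pi_N$ with $\|p\|\le1$. For real $t$ put $\xi=\cos\theta+t\sin\theta$ and $R=\sqrt{1+t^2}$. Then $R^2-\xi^2=(\sin\theta-t\cos\theta)^2$. By the three inequalities \eqref{f:MB},
$$
|\sin\theta\;p'(\xi)|\le\bigl(\sqrt{R^2-\xi^2}+|t|\bigr)\,|p'(\xi)|\le(N+N^2|t|)\,\e^{N|t|}.
$$
Integration in $t$ gives $|p(\cos\theta+t\sin\theta)-p(\cos\theta)|\le N|t|\,\e^{N|t|}$. Thus, by Schwarz's inequality,
$$
\|Vp-p\|\le\frac14\int|z|\,\e^{|z|/4}\dd\ga_1(z)\le\frac14\Bigl(\frac12\cdot2\e^{1/16}\Bigr)^{1/2}<\frac12 .\qedhere
$$
\end{proof}

\begin{proposition}\label{p:nec}
If $m\in\cM(H^1,L^1)$, then $A(m)\le C\,\|m(\cL)\|_{H^1\to L^1}$.
\end{proposition}

\begin{proof}
Normalise the operator norm to be $1$. Then $\sup|m|\le C$ by Lemma~\ref{l:bounded}. Let $p\in\Pi_N$ with $\|p\|\le1$. Put $y=4N$, $f(t)=p(t/y)$ and $\Phi=m(\cL)f\in\Pi_N$. We regard functions on $\R$ also as functions of $x_1$ on $\R^n$. By \eqref{f:Mehler}, $Vp(r)=\sum_jr^j\,\cP_jf(y)$, so that
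\begin{equation}\label{f:laV}
\la_m(Vp)=\cL\Phi(y)=-\tfrac12\Phi''(y)+y\,\Phi'(y).
\end{equation}
We claim that
\begin{equation}\label{f:claim}
\|\Phi'\|_{[y]}\le Cy .
\end{equation}
Given the claim, Markov's inequality and \eqref{f:laV} yield $|\la_m(Vp)|\le Cy^2$. Lemma~\ref{l:V} then gives $A(m)\le C$, as required.

To prove the claim, set $h=1/(2y)$. Choose an interval $I=[t_0-h,t_0+h]\subset[-y,y]$ containing a point where $|\Phi'|$ equals $\|\Phi'\|_{[y]}$. Define
$$
\alpha(t)=\frac{\sqrt\pi\,\e^{t^2}}{h}\operatorname{sgn}(t-t_0)\,\mathbf 1_I(t),\qquad a(x)=\alpha(x_1)\,\eta(x_2,\dots,x_n).
$$
Here $\eta$ is the indicator function of the ball of radius $h$ about $0$ in $\R^{n-1}$, divided by its Gauss measure; if $n=1$, then $\eta=1$. The function $a$ is a bounded multiple of an atom associated to the admissible ball with centre $(t_0,0,\dots,0)$ and radius $1/y$. Hence $\|m(\cL)a\|_1\le C$.

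Write $f=f_1+f_2$ with $f_1=f\mathbf 1_{[-y,y]}$. Since $|f_1|\le1$,
$$
\Bigl|\int a\,m(\cL)f_1\dd\ga\Bigr|\le\|m(\cL)a\|_1\le C .
$$
By \eqref{f:MB}, $|f(t)|\le\exp(\frac14\sqrt{t^2-y^2})$ for $|t|>y$. The substitution $s=t^2-y^2$ gives
$$
\|f_2\|_{L^2(\ga_1)}^2\le\frac{C\e^{-y^2}}{y}\int_0^\infty\e^{\sqrt s/2-s}\dd s\le\frac{C\e^{-y^2}}{y}.
$$
On the other hand $\|\alpha\|_{L^2(\ga_1)}^2\le Cy\,\e^{y^2}$. Since $m$ is bounded,
$$
\Bigl|\int a\,m(\cL)f_2\dd\ga\Bigr|=\Bigl|\int_\R\alpha\,m(\cL)f_2\dd\ga_1\Bigr|\le C .
$$
Thus $|\int a\,\Phi\dd\ga|\le C$.

Now
$$
\int a\,\Phi\dd\ga=\frac1h\int_0^h\bigl[\Phi(t_0+t)-\Phi(t_0-t)\bigr]\dd t=h\int_I\Phi'(t)\,\omega(t)\dd t,
$$
where $\omega(t)=(h-|t-t_0|)/h^2$ is a probability density on $I$. By Markov's inequality, any two values of $\Phi'$ on $I$ differ by at most
$$
2h\,N^2y^{-1}\|\Phi'\|_{[y]}=\tfrac1{16}\|\Phi'\|_{[y]} .
$$
Hence $\frac{15}{16}\|\Phi'\|_{[y]}\le C/h$, which is \eqref{f:claim}.
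\end{proof}

\begin{theorem}\label{t:main}
For every $n\ge1$ and every sequence $m$ the following are equivalent:
\begin{enumerate}
\item[(i)] $m(\cL)$ is bounded from $H^1(\ga)$ to $L^1(\ga)$;
\item[(ii)] \eqref{f:Markovcond} holds for some constant $A$;
\item[(iii)] $G_m$ is holomorphic in the unit disc and satisfies \eqref{f:means}.
\end{enumerate}
Furthermore $\|m(\cL)\|_{H^1\to L^1}\asymp|m(0)|+A(m)\asymp|m(0)|+A^*(m)$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{p:suff} and~\ref{p:nec} with Lemmas~\ref{l:bounded} and~\ref{l:AA}.
\end{proof}

\begin{corollary}\label{c:ex}
The following hold for boundedness from $H^1$ to $L^1$:
\begin{enumerate}
\item[(i)] $\cP_j$ is bounded if and only if $j\le2$;
\item[(ii)] for $t>0$ and an integer $k\ge0$, $\cL^k\e^{-t\cL}$ is bounded if and only if $k\le1$;
\item[(iii)] for $\Re z>0$, $\e^{-z\cL}$ is bounded if and only if $\e^{-z}$ is real.
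\end{enumerate}
\end{corollary}

\begin{proof}
In each case $G_m$ is rational. A rational function satisfies Theorem~\ref{t:main}\,(iii) precisely when it has no poles in the open disc and its poles on the circle have order at most $2$. In (i) there are poles of order $j$ at $\pm i$. In (ii) there are poles of order $k+1$ at the roots of $\zeta+\zeta^{-1}=2\e^{-t}$, which lie on the circle. In (iii) there are simple poles at the roots of $\zeta+\zeta^{-1}=2\e^{-z}$. These lie on the circle if $\e^{-z}$ is real, and otherwise one of them lies in the open disc.
\end{proof}

\section{Multipliers of $H^1(\ga)$}\label{s:HH}

For $-1\le r\le1$ define $\cS_r=\sum_{j\ge2}r^{j-2}\,\cP_j$.

\begin{lemma}\label{l:S}
The operators $\cP_0$, $\cP_1$ and $\cS_r$ are bounded on $BMO$, uniformly in $r$.
\end{lemma}

\begin{proof}
Let $\|g\|_{BMO}\le1$, so that $\|g\|_2\le C$. The assertion about $\cP_0$ and $\cP_1$ follows, and so does $\|\cS_rg\|_1\le C$. It remains to bound the oscillation of $\cS_rg$.

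First we show that for every ball $B=B(x,\rho)$
\begin{equation}\label{f:osc}
\osc(g,B)\le C\,\bigl(1+\rho\,(1+|x|+\rho)\bigr).
\end{equation}
Put $\sigma=\frac12\min(\rho,(1+|x|+\rho)^{-1})$. The balls $B(v,2\sigma)$ with $v\in B$ are admissible. Thus the Lebesgue means of $g$ over $B(v,\sigma)$ and $B(v',\sigma)$ differ by at most $C$ if $v,v'\in B$ and $|v-v'|\le\sigma$. By chaining, they differ by at most $C\rho/\sigma$ for any $v,v'\in B$. Covering $B$ by $C(\rho/\sigma)^n$ such balls gives \eqref{f:osc}.

Suppose that $|r|\ge1/2$ and that $B$ is admissible. By \eqref{f:Mehler} and \eqref{f:osc},
$$
\osc(r^{\cL}g,B)\le2\int\osc\bigl(g,\,B(rc_B+\sqrt{1-r^2}\,z,\,|r|\,r_B)\bigr)\dd\ga(z)\le C\int(1+|z|)\dd\ga(z).
$$
As $\cS_r=r^{-2}(r^{\cL}-\cP_0-r\cP_1)$, this case is settled.

Suppose next that $0<|r|\le1/2$. For $0\le s\le1/4$ put
$$
U(s,x)=\nabla_x\int g(x+\sqrt{1-s}\,z)\dd\ga(z).
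$$
Each of $U$, $\partial_sU$ and $\nabla_xU$ is the convolution of $g$ with a kernel that has integral zero and is $O(\e^{-|v|^2/2})$. Subtract from $g$ its mean over $B(x,1)$, and apply \eqref{f:osc} to the balls $B(x,2^k)$. This yields
$$
|U|+|\partial_sU|+|\nabla_xU|\le C\,(1+|x|).
$$
Now $\nabla r^{\cL}g(x)=r\,U(r^2,rx)$ and $\nabla\cP_1g=U(0,0)$, so
$$
\nabla\cS_rg(x)=r^{-1}\bigl[U(r^2,rx)-U(0,0)\bigr].
$$
This is at most $C(1+|x|)$ in modulus. Indeed, use the mean value theorem if $|rx|\le1$, and the bound for $U$ itself if $|rx|>1$. Therefore $\osc(\cS_rg,B)\le C$ for admissible $B$. The case $r=0$ follows because $\cS_rg\to\cS_0g$ in $L^2$.
\end{proof}

\begin{theorem}\label{t:HH}
A sequence $m$ is in $\cM(H^1,H^1)$ if and only if there is a complex measure $\nu$ on $[-1,1]$ such that $m(j+2)=\int r^j\dd\nu(r)$ for all $j\ge0$. In this case
$$
\|m(\cL)\|_{H^1\to H^1}\asymp|m(0)|+|m(1)|+\|\nu\| .
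$$
\end{theorem}

\begin{proof}
If $\nu$ exists, then $m(\cL)=m(0)\cP_0+m(1)\cP_1+\int\cS_r\dd\nu(r)$. The upper bound follows from Lemma~\ref{l:S} by duality.

Conversely, suppose that $\|m(\cL)\|_{H^1\to H^1}=1$. Then $\sup|m|\le C$ by Lemma~\ref{l:bounded}, and $m(\cL)$ has norm at most $C$ on $BMO$. Given a polynomial $q$, define $p$ by $p(0)=0$ and $p'(r)=r\,q(r)$. With the notation of Lemma~\ref{l:scaling}, set $g_y=y^2\tilde f_y$. Then $g_y(0)=0$ and $|\nabla g_y(x)|\le|x|\,\|q\|_{[1+1/y]}$. Hence $\|g_y\|_{BMO}\le C\|q\|_{[1+1/y]}$, and
$$
\limsup_{y\to\infty}\,\osc(m(\cL)g_y,B_y)\le C\|q\| .
$$
Write the points of $B_y$ as $x=c_{B_y}+v/y$ with $|v|\le1$. By Lemma~\ref{l:scaling}\,(i),
$$
y^2\,m(\cL)f_y(x)=\kappa_y+(p^m)'(1)\,v_1+O(y^{-2}),
$$
where $\kappa_y$ does not depend on $v$. By Lemma~\ref{l:scaling}\,(ii), it follows that $\osc(m(\cL)g_y,B_y)$ tends to $c\,|(p^m)'(1)|$, with $c>0$ depending only on $n$. Since $(p^m)'(1)=\sum_jm(j+2)\,q_j$, we obtain $|\sum_jm(j+2)q_j|\le C\|q\|$. Thus $\nu$ exists and $\|\nu\|\le C$.
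\end{proof}

The three classes that we have described are distinct:
$$
\cM(\hG,L^1)\subsetneq\cM(H^1,H^1)\subsetneq\cM(H^1,L^1).
$$
Indeed, $\cP_1$ separates the first two. The operators $(\beta+\cL)^{iu}$, $u\ne0$, separate the last two, since their symbols have no limit along the even integers.

\section{Imaginary powers and holomorphic multipliers}\label{s:appl}

\subsection{Imaginary powers}

Fix $\beta\ge0$. If $\beta=0$, we define the imaginary powers to be zero on constants. In this subsection the constants may depend on $\beta$.

\begin{theorem}\label{t:imag}
For all real $u$,
$$
\|(\beta+\cL)^{iu}\|_{H^1\to L^1}\asymp(1+|u|)^{-1/2}\,\e^{\pi|u|/2}.
$$
\end{theorem}

\begin{proof}
Let $m(j)=(\beta+j)^{iu}$ for $j\geq1$. Recall that $|\Gamma(1-iu)|^2=\pi u/\sinh(\pi u)$. By Theorem~\ref{t:main} it suffices to prove that $A(m)\asymp|\Gamma(1-iu)|^{-1}$.

For a polynomial $p$ put $Q(t)=p(\e^{-t})$ and $S(t)=\e^{-\beta t}Q'(t)$. Checking on monomials, we see that
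\begin{equation}\label{f:imag}
\Gamma(1-iu)\,\la_m(p)=\int_0^\infty t^{-iu}S'(t)\dd t .
\end{equation}
Suppose that $p\in\Pi_N$ and $\|p\|\le1$. By \eqref{f:higher}, $|Q^{(k)}(t)|\le C_k(N/\sqrt t)^k\e^{-t/2}$ for $k\ge1$. Hence
$$
|S^{(k)}(t)|\le C\,(N/\sqrt t)^{k+1}\qquad\forall t>0,\quad k=0,1,2 .
$$
Split the integral in \eqref{f:imag} at $t_0=(1+|u|)^2/N^2$, and integrate by parts in opposite directions on the two pieces. It becomes
$$
\frac{t_0^{1-iu}S'(t_0)}{1-iu}-\int_0^{t_0}\frac{t^{1-iu}S''(t)}{1-iu}\dd t-t_0^{-iu}S(t_0)+iu\int_{t_0}^\infty t^{-iu-1}S(t)\dd t .
$$
The modulus of this expression is at most
$$
C\Bigl(\frac{N^2+N^3\sqrt{t_0}}{1+|u|}+\frac{(1+|u|)\,N}{\sqrt{t_0}}\Bigr)\le CN^2 .
$$
This proves the upper bound.

For $|u|\le1$ the lower bound holds because $A(m)\ge|m(1)|=1$. Let $|u|>1$. By continuity, \eqref{f:imag} holds with any $F$ in $C^3[-1,1]$ in place of $p$. Fix a nonzero smooth function $\psi\ge0$ supported in $[1,2]$. Define $F(\e^{-t})=t^{iu}\psi(t)$ for $t\ge0$, and $F=0$ on $[-1,0]$. Two integrations by parts give
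$$
\Gamma(1-iu)\,\la_m(F)=iu\int_1^2\Bigl(\frac{1+iu}{t^2}+\frac\beta t\Bigr)\e^{-\beta t}\psi(t)\dd t .
$$
The real part of the right hand side is $-c\,u^2$. On the other hand $D_1(F)\le C|u|$ and $D_3(F)\le C|u|^3$, so $|\la_m(F)|\le CA(m)\,u^2$ by \eqref{f:ext}. The lower bound follows.
\end{proof}

\subsection{Holomorphic multipliers}

By Corollary~\ref{c:ex}\,(i), the values of $m$ at $0$, $1$ and $2$ do not affect membership in $\cM(H^1,L^1)$. By Corollary~\ref{c:ex}\,(iii), applied to $\e^{-(1+i\varepsilon)\cL}$ with $\varepsilon$ small, bounded holomorphy in a sector $|\arg z|<\vartheta<\pi/2$ is not sufficient for membership. For half-planes the answer is as follows.

\begin{theorem}\label{t:hol}
The following hold:
\begin{enumerate}
\item[(i)] if $b<2$, $M$ is bounded and holomorphic in $\Re z>b$, and $m(j)=M(j)$ for $j\ge2$, then
$$
\|m(\cL)\|_{H^1\to L^1}\le C_b\,\bigl(|m(0)|+|m(1)|+\sup|M|\bigr);
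$$
\item[(ii)] there is a bounded holomorphic function $M$ in $\Re z>2$ such that no sequence with $m(j)=M(j)$ for $j\ge3$ belongs to $\cM(H^1,L^1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
First we prove (i), allowing constants to depend on $b$. We may assume that $m(0)=m(1)=0$ and $|M|\le1$. After increasing $b$, we may also assume that $1<b<2$ and that $M$ is holomorphic near the closed half-plane.

Let $p\in\Pi_N$ with $\|p\|\le1$. Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put
$$
w(t)=\chi(N^2t)\sum_{j\ge2}j\,p_j\,\e^{-jt}=\chi(N^2t)\,\e^{-t}\bigl(p'(\e^{-t})-p'(0)\bigr).
$$
For $\Re z<2$,
$$
J(z):=\int_\R w(t)\,\e^{zt}\dd t=\int_{-1}^0w(t)\,\e^{zt}\dd t+\sum_{j\ge2}\frac{j\,p_j}{j-z}.
$$
The right hand side continues $J$ meromorphically to the plane. The same formula for $w''$ shows that $z^2J(z)$ stays bounded as $z\to\infty$ in $\Re z\ge b$. By the residue theorem,
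$$
\la_m(p)=\frac1{2\pi}\int_\R M(b+is)\,J(b+is)\dd s .
$$
Thus $|\la_m(p)|\le\|\hat v\|_{L^1(\R)}$, where $v(t)=\e^{bt}w(t)$ and $\hat v$ is its Fourier transform. We must show that this norm is at most $CN^2$.

By \eqref{f:MB} and \eqref{f:higher}, with $\tau=|t|+N^{-2}$,
$$
|v(t)|\le CN\tau^{-1/2},\qquad|v'(t)|\le CN^2\tau^{-1}\qquad\forall t\le4 .
$$
Since $|p''|\le CN^2$ on $[0,1/\e]$, we also have
$$
|v(t)|+|v'(t)|\le CN^2\e^{-(2-b)t}\qquad\forall t\ge1 .
$$
By a smooth dyadic partition of unity, write $v=v_\infty+\sum_{k\ge0}v_k$. Here the sum is finite, $v_k$ is supported where $t\le4$ and $\tau\asymp2^kN^{-2}$, and $v_\infty$ is supported in $[1,\infty)$. In the norm of $L^2(\R)$,
$$
\|v_k\|\le CN,\qquad\|v_k'\|\le CN^32^{-k/2},\qquad\|v_\infty\|+\|v_\infty'\|\le CN^2 .
$$
Carlson's inequality $\|\hat f\|_{L^1(\R)}^2\le C\|f\|_{L^2(\R)}\|f'\|_{L^2(\R)}$ now gives
$$
\|\hat v\|_{L^1(\R)}\le CN^2\Bigl(1+\sum_{k\ge0}2^{-k/4}\Bigr).
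$$
Hence $A(m)\le C$, and (i) follows from Theorem~\ref{t:main}.

Next we prove (ii). There is a bounded holomorphic function $h(\zeta)=\sum c_k\zeta^k$ in the unit disc for which the sums $\sum_{k\le K}c_k$ are unbounded. This classical fact follows from the Banach--Steinhaus theorem, because the $K$th sum is a functional of norm $\asymp\log K$ on $H^\infty$ \cite{L}. Put $M(z)=h(2^{2-z})$. We may take $m(0)=m(1)=m(2)=0$.

Suppose that $A(m)<\infty$. For $F$ in $C^3[-1,1]$ let $\tilde F$ be $F$ minus its Taylor polynomial of degree $2$ at $0$. Then
$$
\la_m(F)=\sum_{k\ge0}c_k\,2^k\tilde F'(2^{-k}),
$$
since both sides are continuous on $C^3[-1,1]$ and agree on monomials. Take $F(r)=r^2\varphi(2^Kr)$, where $\varphi$ is smooth, equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$. Then $\la_m(F)=-2\sum_{k\le K}c_k$. But $D_1(F)\le C2^{-K}$ and $D_3(F)\le C2^K$, so these sums are bounded by \eqref{f:ext}. This is a contradiction.
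\end{proof}

Finally, recall that $m$ is of \emph{Laplace transform type} if $m(j)=j\int_0^\infty\phi(t)\,\e^{-jt}\dd t$ for a bounded function $\phi$.

\begin{corollary}
There is a multiplier of Laplace transform type that does not belong to $\cM(H^1,L^1)$.
\end{corollary}

\begin{proof}
For such a multiplier, $\la_m(T_N)=\int_0^\infty\phi\,Q_N''\dd t$ with $Q_N(t)=T_N(\e^{-t})$. If $\e^{-t}=\cos\theta$, then $Q_N'(t)=-N\sin(N\theta)\cot\theta$. At the points $\theta_k=(k+\frac12)\pi/N<\pi/2$ its values alternate in sign and have modulus $N\cot\theta_k$. Hence $\int_0^\infty|Q_N''|\dd t\ge cN^2\log N$ for large $N$. By the Banach--Steinhaus theorem, $N^{-2}\la_m(T_N)$ is unbounded for some bounded $\phi$. For this $\phi$ we have $A(m)=\infty$, and Theorem~\ref{t:main} applies.
\end{proof}

\end{document}
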